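\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{que}{Question}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\red}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{The depth of moonshine for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeHority, Gonzalez, Vafa and Van Peski proved that every finite group $G$ has moonshine of depth $d$ for infinitely many $d$. This means that there is a graded $\C[G]$-module of graded dimension $J\mid dT(d)$ on which each $g\in G$ has graded trace strictly of level $\ord(g)$. They asked which depths occur and how small the depth can be. We show that every depth $d\ge 2+\frac12\log|G|$ occurs. This is optimal up to the constant: the affine groups $\F_{2^k}\rtimes\F_{2^k}^\times$ require $d>\frac1{34}\log|G|$. We also show that the least depth of the symmetric group $S_r$ has order of magnitude exactly $r$, and that asymptotically regular modules exist in every depth $d\ge C\log|G|$, for an absolute constant $C$.
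\end{abstract}

\thanks{\emph{Keywords:} Moonshine, Modular forms}
\thanks{2020 Mathematics Subject Classification: 11F22, 11F30, 11F33, 20C15}

\maketitle

\section{Introduction and statement of results}

\noindent Monstrous moonshine, conjectured by Conway and Norton \cite{CN} and proved by Borcherds \cite{Bor} for the module of Frenkel, Lepowsky and Meurman \cite{FLM}, realizes
\[
J(\tau)=q^{-1}+196884q+21493760q^2+\cdots,\qquad q:=e^{2\pi i\tau},
\]
as the graded dimension of a module for the Monster whose graded traces are modular functions. The Monster also has a module of this kind for each of the Hecke images
\[
J_d:=J\mid dT(d)=q^{-d}+\sum_{n\ge1}c_d(n)q^n
\]
(see Section 7 of \cite{DGO}). DeHority, Gonzalez, Vafa and Van Peski \cite{DGVV} studied such modules for arbitrary finite groups.

A modular function on $\Gamma_0(N)$ is \emph{strictly} of level $N$ if it is not invariant under $\Gamma_0(M)$ for any proper divisor $M$ of $N$. In the terminology of \cite{DGVV}, \textbf{moonshine of depth $d\geq1$} for a finite group $G$ is a graded $\C[G]$-module $V$ such that
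\begin{enumerate}
\item[(i)] $V=V_{-d}\oplus\bigoplus_{n\ge1}V_n$;
\item[(ii)] each $T_g:=\sum_n\Tr(g|V_n)q^n$ is a weakly holomorphic modular function strictly of level $\ord(g)$;
\item[(iii)] $T_e=J_d$.
\end{enumerate}
We write $\depth(G)$ for the least $d$ for which such a module exists.

The main theorem of \cite{DGVV} states that every finite group has moonshine of infinitely many depths. The depths obtained there are products $\ell p$, where $\ell>\lcm\{\ord(g)-1:g\ne e\}$ and $p$ is a prime beyond an unspecified threshold. Two problems are left open at the end of Section 4.1 of that paper.

\begin{problem}
Does a given finite group have moonshine of every sufficiently large depth?
\end{problem}

\begin{problem}
How large is $\depth(G)$?
\end{problem}

Later work has gone in other directions. Dawsey and Ono \cite{DO} extended the modules of \cite{DGVV} to Frobenius' higher characters, and Chen, Marks and Tyler \cite{CMT} studied groups whose graded traces are Hauptmoduln with special $p$-adic properties. Dong, Ren and Wang \cite{DRW} realized every finite group as the automorphism group of a holomorphic vertex operator algebra, without prescribing the graded dimension. To our knowledge, both problems have remained open, and no group was known to have depth greater than $1$.

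Our first result solves Problem 1 with an explicit threshold. All logarithms are natural.

\begin{theorem}\label{thm:all}
Every finite group $G$ has moonshine of depth $d$ for every integer
\[
d\ge 2+\tfrac12\log|G|.
\]
\end{theorem}

\noindent The logarithm cannot be replaced by a function of slower growth.

\begin{theorem}\label{thm:lower}
If $G=\F_{2^k}\rtimes\F_{2^k}^\times$, then $\depth(G)>\frac1{34}\log|G|$. Moreover, for all $x\ge1$,
\[
\tfrac1{34}\log(x/4)<\max_{|G|\le x}\depth(G)<3+\tfrac12\log x .
\]
\end{theorem}

\noindent For the symmetric group $S_r$, Theorem \ref{thm:all} gives a bound of order $r\log r$. The true order is smaller.

\begin{theorem}\label{thm:sym}
There is an absolute constant $C$ such that every subgroup of $S_r$ has moonshine of every depth $d\ge Cr$. Conversely, $\depth(S_r)\ge r/49$ for all large $r$.
\end{theorem}

\begin{remark}
Remark 2 of \cite{DGVV} observes that $S_r$ acts on the $r$th tensor power of the monster module with graded traces of the right levels. That module has graded dimension $J^r$ and satisfies neither (i) nor (iii) when $r\geq2$, but it is the starting point for our construction. The lower bound shows that $|G|$ cannot be replaced in Theorem \ref{thm:all} by the dimension of a faithful representation, whatever the constants.
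\end{remark}

A module $V$ is \emph{asymptotically regular} if each irreducible character $\chi$ has multiplicity $(\chi(e)/|G|+o(1))\dim V_n$ in $V_n$ as $n\to\infty$. The monster module has this property \cite{DGO}; see \cite{AB} for a general criterion. The modules in the main theorem of \cite{DGVV} are instead dominated by the trivial representation, and the asymptotically regular modules of \cite{DGVV,DO} are obtained by giving up (iii). We show that (iii) can be kept.

\begin{theorem}\label{thm:reg}
There is an absolute constant $C$ such that every finite group $G$ has asymptotically regular moonshine of every depth $d\ge C\log|G|$.
\end{theorem}

\noindent The paper is organized as follows. Section 2 fixes notation and proves a coefficient estimate that is uniform in $d$. Section 3 gives criteria for a family of $q$-series to come from a module, and then develops our main tool. Using polynomials in $E_4(\tau)$, $E_4(N\tau)$ and $1/\Delta(\tau)$, we can prescribe the coefficients of a level $N$ function from $q^{-d}$ through $q^{2d}$. This works over $\Z$, and the later coefficients stay exponentially smaller than those of $J_d$, uniformly in $N$. Section 4 proves the four theorems. The lower bounds there come from evaluating multiplicity generating functions at a point where they take positive integer values. Section 5 contains examples and questions.

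\section{Background}

\noindent Section \ref{ssc:forms} gives a test for strictness of the level, and Section \ref{ssc:asymp} compares Fourier coefficients with $c_d(n)$.

\subsection{Modular Forms and Functions}\label{ssc:forms}

We use the standard series
\[
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad \Delta=q\prod_{n\ge1}(1-q^n)^{24},\qquad j=\frac{E_4^3}{\Delta}=J+744 .
\]
The function $J_d$ is a monic polynomial of degree $d$ in $\Z[j]$. A \emph{level $N$ function} is a weakly holomorphic modular function on $\Gamma_0(N)$. We write $f[n]$ for the coefficient of $q^n$ in $f$, and call $f$ \emph{integral} if every $f[n]$ is an integer. Congruences and divisibility are meant coefficientwise, and $f\preceq F$ means that $|f[n]|\le F[n]$ for all $n$.

For $M\ge1$ let $\gamma_M:=\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)\in\Gamma_0(M)$, and put
\[
\lambda_{M,d}(f):=\lim_{\tau\to i\infty}q^df(\gamma_M\tau)
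\]
when the limit exists. If $f=q^{-d}+\cdots$ is invariant under $\Gamma_0(M)$, then $\lambda_{M,d}(f)=1$. Hence a level $N$ function $f=q^{-d}+\cdots$ is strictly of level $N$ provided that
\begin{equation}\label{eq:strict}
|\lambda_{M,d}(f)|<1\quad\text{for all proper divisors $M$ of $N$.}
\end{equation}
Let $u=\gcd(M,N)$. The matrix $\left(\begin{smallmatrix}N&0\\0&1\end{smallmatrix}\right)\gamma_M$ lies in $\SL_2(\Z)\left(\begin{smallmatrix}u&*\\0&N/u\end{smallmatrix}\right)$, so as $\tau\to i\infty$ we have
\begin{equation}\label{eq:cusp}
(M\tau+1)^{-4}E_4(N\gamma_M\tau)\to(u/N)^4,\qquad j(N\gamma_M\tau)=O\big(|q|^{-u^2/N}\big).
\end{equation}

\subsection{Modular Form Asymptotics}\label{ssc:asymp}

Brisebarre and Philibert \cite{BP} proved that for all $n\ge1$,
\[
c_1(n)=\frac{e^{4\pi\sqrt n}}{\sqrt2\,n^{3/4}}\Big(1-\frac{3}{32\pi\sqrt n}+\epsilon_n\Big),\qquad|\epsilon_n|\le\frac{0.055}{n}.
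\]
Since $c_d(n)=\sum_{a\mid(d,n)}(d/a)\,c_1(dn/a^2)$, it follows that for all $d,n\ge1$,
\begin{equation}\label{eq:cd}
0.64\,d^{1/4}n^{-3/4}e^{4\pi\sqrt{dn}}\le c_d(n)\le d^2e^{4\pi\sqrt{dn}}.
\end{equation}
We also have
\begin{equation}\label{eq:j}
J_d+1\preceq j^d,\qquad j(iy)\le4e^{2\pi\max(y,1/y)}\quad(y>0).
\end{equation}
The first relation holds because $j^d=j^d[0]+\sum_{h=1}^dj^d[-h]J_h$. The second holds because $qj$ has nonnegative coefficients, $j(i)=1728<4e^{2\pi}$, and $j(iy)=j(i/y)$.

The next lemma is an explicit form of the usual saddle point bound.

\begin{lemma}\label{lem:saddle}
Let $h\ge1$ and $n\ge d\ge1$ be integers, and put $y=\sqrt{d/n}$. Let $\Psi=\Phi/\Delta^h$, where $\Phi$ is a Laurent series with nonnegative coefficients that converges for $0<|q|<1$. Then
\[
\Psi[n]\le12\sqrt{d/h}\;e^{-2\pi d/y}\,\Psi(iy)\,c_d(n).
\]
\end{lemma}

\begin{proof}
Let $|x|\le\frac12$, $s=|\sin\pi x|$ and $S=\sinh\pi y$. The coefficient of $q^k$ in $\log(q/\Delta)$ is at least $24$ for each $k\ge1$. Therefore
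\[
\log\left|\frac{\Delta(x+iy)}{\Delta(iy)}\right|\ge24\sum_{k\ge1}e^{-2\pi ky}(1-\cos2\pi kx)=\frac{12}{\tanh\pi y}\cdot\frac{s^2}{S^2+s^2}.
\]
We have $s\ge2|x|$ and $\tanh\pi y\le\pi y$, and $S\le y\sinh\pi$ since $y\le1$. So the right side is at least $x^2/(17.5y^3)$ if $s\le S$, and at least $6/(\pi y)$ if $s>S$. As $|\Phi(x+iy)|\le\Phi(iy)$, and $e^{-u}\le0.41u^{-3/2}$ for $u>0$, we obtain
\[
\Psi[n]e^{-2\pi ny}\le\int_{-1/2}^{1/2}|\Psi(x+iy)|\,dx\le\Psi(iy)\Big(\sqrt{17.5\pi y^3/h}+e^{-6h/(\pi y)}\Big)\le7.6\,\frac{y^{3/2}}{\sqrt h}\,\Psi(iy).
\]
Now use $2\pi ny=4\pi\sqrt{dn}-2\pi d/y$ and the lower bound in \eqref{eq:cd}.
\end{proof}

\section{Representation theory and interpolation}

\noindent In this section $G$ is a group of order $m\ge2$. We reduce the existence of a module to congruences and inequalities, and then describe functions that can be made to satisfy both.

\subsection{Multiplicities}

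For a prime $p$, let $v_p$ be the exponent of $p$ in $m$. Let $\delta_p(N)$ be $1$ if $p\mid N$ and $0$ otherwise. Part (a) below is the argument of Lemma 3.1 of \cite{DGVV}, and part (b) is classical.

\begin{lemma}\label{lem:virtual}
The following are virtual characters of $G$:
\begin{enumerate}
\item[(a)] $g\mapsto m\,\phi(\ord(g))$, for any integer-valued function $\phi$;
\item[(b)] $g\mapsto p^{v_p}\delta_p(\ord(g))$, for any prime $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the inner product with an irreducible character $\chi$ is $\sum_g\phi(\ord(g))\overline{\chi(g)}$. This is an algebraic integer. It is Galois invariant, since $g\mapsto g^l$ is a bijection preserving orders when $(l,m)=1$.

For (b), by Brauer's characterization of characters \cite[\S11.1]{Serre} it suffices to treat the restriction to a nilpotent subgroup. Write this subgroup as $P\times Q$, with $P$ its Sylow $p$-subgroup. The restriction is the constant $p^{v_p}$ minus $p^{v_p}/|P|$ times the inflation of the regular character of $P$.
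\end{proof}

Given $d$, let $\bar c_d(n)\in\{0,\dots,m-1\}$ be the residue of $c_d(n)$ modulo $m$, and put
\begin{equation}\label{eq:H}
H:=q^{-d}+\sum_{n\ge1}\bar c_d(n)q^n .
\end{equation}

\begin{lemma}\label{lem:module}
Let $R_N$, for $N\mid m$, be Laurent series with $R_1=J_d$ such that $g\mapsto R_{\ord(g)}[n]$ is a virtual character for every $n$. Suppose that for some $n_0\ge1$ and all $N>1$,
\[
R_N=H+O(q^{n_0})\qquad\text{and}\qquad|R_N[n]|\le c_d(n)/m\quad(n\ge n_0).
\]
Then there is a $\C[G]$-module satisfying (i) and (iii) with $T_g=R_{\ord(g)}$.
\end{lemma}

\begin{proof}
The virtual character in degree $n$ is the trivial character for $n=-d$, and is zero for all other $n\le0$. For $1\le n<n_0$ it is the sum of $\lfloor c_d(n)/m\rfloor$ regular characters and $\bar c_d(n)$ trivial characters. For $n\ge n_0$, the multiplicity of an irreducible character $\chi$ is
\[
\frac1m\sum_{g\in G}\overline{\chi(g)}R_{\ord(g)}[n]\ge\frac{\chi(e)}m\Big(c_d(n)-\frac{m-1}mc_d(n)\Big)>0.\qedhere
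\]
\end{proof}

\subsection{Interpolation in Level $N$}

Fix $N\ge2$, and define
\[
X:=\frac{E_4(\tau)-E_4(N\tau)}{240},\qquad Y:=E_4(N\tau),\qquad Z_{h,k}:=\frac{X^kY^{3h-k}}{\Delta^h}\quad(0\le k\le3h).
\]
The series $X=q+\cdots$ and $Y=1+\cdots$ have nonnegative integer coefficients. So $Z_{h,k}=q^{k-h}+\cdots$ is an integral level $N$ function with nonnegative coefficients. An \emph{expression of degree $d$} is a formal sum
\[
P=\sum_{h=0}^d\sum_{k=0}^{3h}\beta_{h,k}Z_{h,k},\qquad\text{with norm}\qquad\|P\|:=\sum_{h,k}|\beta_{h,k}|\,62^{-k}\,10^{h-d}.
\]
We use the same letter for an expression and the function it defines. Degrees add under multiplication, and the norm is submultiplicative. Regarding an expression as one of higher degree does not increase its norm.

\begin{lemma}\label{lem:size}
Let $P$ be an expression of degree $d$.
\begin{enumerate}
\item[(a)] We have $Z_{h,k}(iy)\le62^{-k}(e^{2\pi/y}/\kappa)^h$, with $\kappa=56$ for $y\le1/\sqrt2$ and $\kappa=26$ for $y\le3/4$.
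\item[(b)] We have $|P[n]|\le12\kappa^{-d}\|P\|\,c_d(n)$, with $\kappa=56$ for $n\ge2d$ and $\kappa=26$ for $n\ge16d/9$.
\item[(c)] For each $\gamma\in\SL_2(\Z)$ we have $P(\gamma\tau)=O(|q|^{-d})$ as $\tau\to i\infty$. For each proper divisor $M$ of $N$ we have $|\lambda_{M,d}(P)|\le56^{-d}\|P\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\le3/4$ we have $E_4(i/y)-1\le241e^{-2\pi/y}\le y^4$. The transformation laws then give
\[
y^{12}\Delta(iy)=\Delta(i/y)\ge0.994e^{-2\pi/y},\qquad y^4X(iy)\le\frac{E_4(i/y)-y^4}{240}\le\frac1{240}<\frac{0.26}{62}.
\]
Also $y^4Y(iy)\le y^4E_4(2iy)=E_4(i/(2y))/16$. The last function increases with $y$. It is less than $0.26$ at $y=1/\sqrt2$, and less than $1/3$ at $y=3/4$. The claim follows, because $0.26^3/0.994<1/56$ and $3^{-3}/0.994<1/26$.

(b) Let $y=\sqrt{d/n}$. In both cases $e^{2\pi/y}/\kappa>128$. For $1\le h\le d$ we have $\sqrt{d/h}\le2^{d-h}$, so Lemma \ref{lem:saddle} and (a) give
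\[
Z_{h,k}[n]\le12\kappa^{-d}\,62^{-k}\,64^{h-d}\,c_d(n).
\]
The term $Z_{0,0}=1$ contributes nothing.

(c) The first claim holds because $X$ and $Y$ are holomorphic at the cusps. It shows that $\lambda_{M,d}(Z_{h,k})=0$ for $h<d$. By \eqref{eq:cusp},
\[
0\le\lambda_{M,d}(Z_{d,k})\le240^{-k}16^{k-3d}\le62^{-k}\,0.26^{3d}\le62^{-k}56^{-d}.\qedhere
\]
\end{proof}

We next work on the disc $|q|\le1/40$. Bounding the series term by term gives, for every $N\ge2$,
\begin{equation}\label{eq:disc}
\Big|\frac Xq-1\Big|\le0.244,\quad|Y-1|\le0.151,\quad\Big|\frac{dX}{dq}\Big|\le1.51,\quad\Big|q\frac{dY}{dq}\Big|\le0.31,\quad\Big|\frac\Delta q\Big|\le e^{24/39}.
\end{equation}
Put $z:=X/Y$, so that $Z_{h,k}=Z_{1,0}^hz^k$. By \eqref{eq:disc}, the functions $z/q$ and $qZ_{1,0}$ have no zeros or poles in the disc, and on the circle $|q|=1/40$ we have
\begin{equation}\label{eq:circle}
\frac1{62}\le|z|\le\frac1{27},\qquad\Big|\frac qz\frac{dz}{dq}\Big|\le2.4,\qquad\frac1{|Z_{1,0}|}\le\frac{3.03}{40}<\frac1{13}.
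\end{equation}

\begin{lemma}\label{lem:interp}
Let $f=O(q^{-d})$ be holomorphic on $0<|q|\le1/40$. There is a unique expression $I_{N,d}(f)=\sum_{k=0}^{3d}b_kZ_{d,k}$ such that $I_{N,d}(f)=f+O(q^{2d+1})$. The $b_k$ are $\Z$-linear combinations of the $f[n]$ with $n\le2d$, and
\[
\|I_{N,d}(f)\|\le2.4\,(3d+1)\max_{|q|=1/40}|f/Z_{d,0}|.
\]
\end{lemma}

\begin{proof}
The $b_k$ solve a unitriangular linear system over $\Z$, which proves everything except the inequality. They are the initial coefficients of $f/Z_{d,0}$ as a power series in $z$. By the residue theorem,
\[
b_k=\frac1{2\pi i}\oint_{|q|=1/40}\frac f{Z_{d,0}}\,z^{-k}\Big(\frac qz\frac{dz}{dq}\Big)\frac{dq}q .
\]
Hence $|b_k|\le2.4\cdot62^k\max|f/Z_{d,0}|$ by \eqref{eq:circle}.
\end{proof}

Finally, let $P$ be an expression of degree $d$ with all $\beta_{h,k}\in\Z$. We define $\red P$ by replacing each $\beta_{h,k}$ with its residue modulo $m$ in $(-m/2,m/2]$. Summing geometric series and using \eqref{eq:circle}, we find
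\begin{equation}\label{eq:red}
\red P\equiv P\pmod m,\qquad\|\red P\|\le0.57m,\qquad\max_{|q|=1/40}|\red P/Z_{d,0}|\le0.57m .
\end{equation}
Every polynomial in $\Z[j]$ of degree at most $d$ is such an expression, via $j=(Y+240X)^3/\Delta$.

\section{Proof of Main Results}

\noindent We prove the four theorems in the order stated.

\subsection{Proof of Theorem \ref{thm:all}}

The case of the trivial group follows from $c_d(n)>0$. So let $m=|G|\ge2$. The hypothesis gives $d\ge3$ and $m\le e^{2d-4}$. Put $R_1:=J_d$. For each divisor $N>1$ of $m$, working in level $N$ and with $H$ as in \eqref{eq:H}, define
\[
R_N:=\red{J_d}+I_{N,d}\big(H-\red{J_d}\big).
\]
Then $R_N$ is a level $N$ function and $R_N=H+O(q^{2d+1})$. Since $H\equiv J_d\equiv\red{J_d}\pmod m$, Lemma \ref{lem:interp} gives $R_N\equiv J_d\pmod m$. By Lemma \ref{lem:virtual}(a), each $g\mapsto R_{\ord(g)}[n]$ is a virtual character.

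On the circle $|q|=1/40$, the bounds \eqref{eq:circle} give
\begin{equation}\label{eq:Hbound}
|H/Z_{d,0}|\le3.03^d+m/39 .
\end{equation}
By \eqref{eq:red} and Lemma \ref{lem:interp}, it follows that
\[
\|R_N\|\le(7.2d+3.4)\big(3.03^d+0.6m\big).
\]
We have $3.03e^2/56<0.4$ and $e^4/56<e^{-1/40}$. Using $m\le e^{2d-4}$ and $d\ge3$, we obtain
\[
12m\cdot56^{-d}\|R_N\|\le12(7.2d+3.4)\big(e^{-4}\,0.4^d+0.6e^{-8}e^{-d/40}\big)<0.36+0.27<1 .
\]
Lemma \ref{lem:size}(b) now gives $|R_N[n]|\le c_d(n)/m$ for $n\ge2d$, so Lemma \ref{lem:module} provides a module. Lemma \ref{lem:size}(c) shows that $R_N$ satisfies \eqref{eq:strict}, so it is strictly of level $N$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

All of our lower bounds rest on the following lemma. The rigidity of level $2$ functions was used in a related way by Gaiotto \cite{Gai}, to exclude Monster symmetry for an extremal conformal field theory of central charge $48$.

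\begin{lemma}\label{lem:count}
Let $V$ be a moonshine module of depth $d$ for $G$, and let $E\le G$ be an elementary abelian $2$-group. Then fewer than $257^{3d}$ distinct irreducible characters of $E$ occur in $V$.
\end{lemma}

\begin{proof}
The function
\[
t:=\frac{\Delta(2\tau)}{\Delta(\tau)}=q\prod_{n\ge1}(1+q^n)^{24}
\]
generates the function field of $X_0(2)$. Its zero and its pole are the two cusps, and $j=(1+256t)^3/t$. Thus every level $2$ function lies in $\C[t,t^{-1}]$. Since $t=q+\cdots$ is integral, every integral level $2$ function lies in $\Z[t,t^{-1}]$. The function $t(iy)$ takes all positive values, so we may choose $y_0>0$ with $t(iy_0)=1$. Then $j(iy_0)=257^3$.

The multiplicity generating function of an irreducible character $\psi$ of $E$ is
\[
F_\psi=\frac1{|E|}\sum_{g\in E}\psi(g)T_g .
\]
It is an integral level $2$ function, so $F_\psi(iy_0)\in\Z$. Its coefficients are nonnegative, so $F_\psi(iy_0)\ge1$ whenever $\psi$ occurs. On the other hand, \eqref{eq:j} gives
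\[
\sum_\psi F_\psi(iy_0)=J_d(iy_0)<j(iy_0)^d=257^{3d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $V$ be a moonshine module of depth $d$ for $G=E\rtimes\F_{2^k}^\times$, where $E=\F_{2^k}$. By (ii) we have $T_g\ne T_e$ for $g\ne e$, so some nontrivial character of $E$ occurs in $V$. The $2^k-1$ nontrivial characters of $E$ are conjugate under $G$, so they all occur. Lemma \ref{lem:count} gives $2^k\le257^{3d}$. Hence
\[
\log|G|<\log4^k\le6d\log257<34d .
\]
For $x\ge4$, choosing $k$ with $x/4<4^k\le x$ proves the lower bound on the maximum. For $x<4$ that bound is trivial. The upper bound follows from Theorem \ref{thm:all}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

We first approximate a single series by functions of all the levels $2,\dots,r$. Write $f^{\#}:=\sum_n|f[n]|q^n$. The implied constants in the factors $e^{O(r)}$ below are absolute.

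\begin{lemma}\label{lem:Fk}
There is an absolute positive integer $K$ with the following property. Let $r\ge2$, $h=Kr$ and $F=\sum_{n>2r}c_h(n)q^n$. For $2\le k\le r$ there is an integral level $k$ function $F_k=O(q^{2r+1})$ such that
\begin{equation}\label{eq:Fk}
4^rq^{-r}j^r(F_k-F)^{\#}\preceq F,
\end{equation}
and such that $\lambda_{M,h}(F_k)=1$ whenever $k\nmid M$.
\end{lemma}

\begin{proof}
Take $K\ge50$. Put $a=\lceil2r/k\rceil$, so that $2r\le ak\le3r$, and put $h'=h-ak$. The function $1/j(k\tau)$ is integral. By \eqref{eq:disc}, it is holomorphic and bounded by $1$ on $|q|\le1/40$. Define
\[
P:=I_{k,h'}\Big(\frac{J_h-F}{j(k\tau)^a}\Big)=\sum_lb_lZ_{h',l},\qquad F_k:=J_h-j(k\tau)^aP .
\]
Then $F_k$ is an integral level $k$ function. If $k\nmid M$, then $\lambda_{M,h}(F_k)=1$ by \eqref{eq:cusp} and Lemma \ref{lem:size}(c). By construction,
\[
F_k-F=(J_h-F)-j(k\tau)^aP=O(q^{2h-9r+1}).
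\]
In particular $F_k=O(q^{2r+1})$, and the left side of \eqref{eq:Fk} has no terms of degree $n\le2h-11r$. Since $2h-11r\ge16h/9$, it remains to check \eqref{eq:Fk} in degrees $n\ge16h/9$.

The series $J_h-F$ has no terms beyond $q^{2r}$. So the left side of \eqref{eq:Fk} is majorized by
\[
\Psi:=4^rq^{-r}j^r\,j(k\tau)^a\sum_l|b_l|Z_{h',l}.
\]
If $K$ is large, \eqref{eq:cd} gives $|J_h-F|\le40^h+h^2e^{4\pi\sqrt{2hr}}\le2\cdot40^h$ on $|q|=1/40$. By \eqref{eq:circle} and Lemma \ref{lem:interp}, we get $\|P\|\le h\,e^{O(r)}\,3.03^h$. For $y=\sqrt{h/n}\le3/4$, Lemma \ref{lem:size}(a) and \eqref{eq:j} then yield
\[
\Psi(iy)\le h\,e^{O(r)}(3.03/26)^h\exp\big(2\pi(r+a/k+h')/y\big).
\]
Here $r+a/k+h'\le h+r-\frac34ak\le h$. Apply Lemma \ref{lem:saddle}, with $h'\geq h/2$ as the exponent of $\Delta$ and $h$ as the depth. It gives $\Psi[n]\le h\,e^{O(r)}8^{-h}c_h(n)$, which is at most $c_h(n)=F[n]$ once $K$ is large enough.
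\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
A moonshine module restricts to a moonshine module for any subgroup. So it suffices to treat $S_r$ with $r\ge2$.

\emph{Construction.} Let $W$ be a graded superspace whose even and odd parts each have graded dimension $j$. Let $S_a$ act on $W^{\otimes a}$ by permuting factors with the Koszul sign rule, and let $\Omega_a$ be the graded character, formed with the ordinary trace. Put
\[
w:=2j,\qquad w_k:=\big(1+(-1)^{k-1}\big)j(k\tau),\qquad\phi_k(s):=s^kw_k+(1-s)^kw^k .
\]
If $g\in S_r$ has cycle lengths $k_1,k_2,\dots$, then $\Omega_r(g)=\prod_iw_{k_i}$. For $2\le k\le r$ define
\[
\theta_k(g):=\sum_{i:\,k_i=k}\int_0^1\phi_k'(s)\prod_{l\ne i}\phi_{k_l}(s)\,ds .
\]
Since $\phi_1=w$ does not depend on $s$, the product rule gives
\begin{equation}\label{eq:telescope}
\sum_{k=2}^r\theta_k=\Omega_r-w^r .
\end{equation}
Let $L=\lcm(1,\dots,r)$, so that $L=e^{O(r)}$ by Chebyshev's estimate. With $F_k$ as in Lemma \ref{lem:Fk}, set
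\[
T_g:=J_d+L\sum_{k=2}^r\theta_k(g)F_k .
\]
As $\theta_k(g)=0$ unless $g$ has a $k$-cycle, $T_g$ is a level $\ord(g)$ function and $T_e=J_d$. As $\theta_k(g)=O(q^{-r})$, we have $T_g=q^{-d}+O(q)$.

\emph{Integrality.} Let $\pi_k$ be the class function on $S_k$ that equals $k$ on $k$-cycles and $0$ elsewhere. By the Murnaghan--Nakayama rule, it is the alternating sum of the irreducible characters indexed by hooks. Expanding the product in the definition of $\theta_k$ gives
\begin{equation}\label{eq:ind}
\theta_k=\sum_{a+b=r-k}\xi_{k,a}\Ind_{S_k\times S_a\times S_b}^{S_r}(\pi_k\otimes\Omega_a\otimes1),
\end{equation}
where
\[
\xi_{k,a}:=w^b\int_0^1\big(s^{k-1}w_k-(1-s)^{k-1}w^k\big)s^a(1-s)^b\,ds .
\]
The integrand has degree less than $r$ in $s$, so $L\xi_{k,a}$ is integral. Hence each $g\mapsto T_g[n]$ is a virtual character.

\emph{Nonnegativity.} For series of class functions, we read $\preceq$ separately on the multiplicity of each irreducible character. Let $\C^{u|v}$ be the superspace in degree $0$ with even dimension $u$ and odd dimension $v$. Every hook occurs in $(\C^{1|1})^{\otimes k}$. Hence the induced term in \eqref{eq:ind} is majorized by the character $\Xi_{k,a}$ of
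\[
\Ind_{S_k\times S_a\times S_b}^{S_r}\big((\C^{1|1})^{\otimes k}\otimes W^{\otimes a}\otimes(\C^{1|0})^{\otimes b}\big).
\]
The direct sum of these modules, over all $k$ and $a$, is a submodule of $(W\oplus\C^{2|1})^{\otimes r}$. The coefficients of $j$ are nondecreasing, so $j+2\preceq q^{-1}j$. Thus $W\oplus\C^{2|1}$ embeds in $W$ with its grading lowered by one, and therefore $\sum_{k,a}\Xi_{k,a}\preceq q^{-r}\Omega_r$. Since $w_k\preceq w^k$ and $1\preceq w$, we also have $\xi_{k,a}\preceq2w^r\preceq4^rj^r$. Now \eqref{eq:Fk} gives
\[
\sum_k\theta_k(F_k-F)\preceq q^rF\sum_{k,a}\Xi_{k,a}\preceq\Omega_rF .
\]
By \eqref{eq:telescope},
\[
T_g=\big(J_d-Lw^rF\big)+L\Big(\Omega_r(g)F+\sum_k\theta_k(g)(F_k-F)\Big),
\]
and we have just shown that the second summand has nonnegative multiplicities. For the first, note that $w^rF=O(q^{r+1})$ and $w^rF\preceq2^rj^{(K+1)r}$. For $n>r$, evaluating this majorant at $\tau=i\sqrt{r/n}$ and using \eqref{eq:j} gives $(Lw^rF)[n]\le e^{\sqrt{Crn}}$, with $C$ absolute. By \eqref{eq:cd} we have $c_d(n)\ge e^{\sqrt{dn}}$. So the first summand has nonnegative coefficients when $d\ge Cr$.

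\emph{Strictness.} Let $M$ be a proper divisor of $\ord(g)$. Then some cycle length of $g$ does not divide $M$. By \eqref{eq:cusp}, the polynomial $\lambda_{M,k}(\phi_k(s))$ equals $2^k(1-s)^k$ if $k\nmid M$. If $k\mid M$, it has the additional term $(1+(-1)^{k-1})s^k$. It is therefore positive on $0<s<1$, and its derivative is negative there if $k\nmid M$. So $\lambda_{M,r}(\theta_k(g))<0$ for each cycle length $k\nmid M$.

Moreover, $\lambda_{M,h}(F_k)$ is $1$ if $k\nmid M$ and $0$ if $k\mid M$. It follows that $\lambda_{M,h+r}(T_g-J_d)<0$. Since $T_g-J_d$ vanishes at $i\infty$, it is not invariant under $\gamma_M$. This completes the proof of the upper bound.

\emph{The lower bound.} Let $u=\lfloor r/4\rfloor\ge1$, and let $V$ be a moonshine module of depth $d$ for $S_r$. The group $S_r$ contains $E\rtimes S_{2u}$, where $E=(\Z/2\Z)^{2u}$. The irreducible characters $\psi_A$ of $E$ are indexed by the subsets $A\subseteq\{1,\dots,2u\}$.

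Suppose that no $\psi_A$ with $|A|=u$ occurs in $V$. Let $\sigma\in S_{2u}$ be a product of two disjoint $u$-cycles, and let $b\in E$ have exactly one nonzero coordinate in each cycle. Both $\sigma$ and $b\sigma$ map the $\psi_A$-eigenspace to the $\psi_{\sigma A}$-eigenspace. So only $A=\emptyset$ and $A=\{1,\dots,2u\}$ contribute to their traces, and $\psi_A(b)=1$ for both of these. Hence $T_{b\sigma}=T_\sigma$. This contradicts (ii), because $\sigma$ has order $u$ and $b\sigma$ has order $2u$.

Thus some $\psi_A$ with $|A|=u$ occurs, and by conjugation they all do. Lemma \ref{lem:count} gives $\binom{2u}u<257^{3d}$. Since $6\log257/\log2<49$, we conclude that $d\ge r/49$ for large $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

We modify the proof of Theorem \ref{thm:all} so that the leading term of $R_N$ at the cusp $0$ vanishes. For this we need an integral form of moderate size that separates the two cusps of $\Gamma_0(p)$. Implied constants in exponents are absolute.

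\begin{lemma}\label{lem:Bp}
For every prime $p$ there is an integral holomorphic form $B_p$ of weight $12$ on $\Gamma_0(p)$ such that $B_p/E_4^3$ has the value $0$ at the cusp $\infty$ and the value $1$ at the cusp $0$, and such that $B_p\preceq p^{O(1)}E_4^3$.
\end{lemma}

\begin{proof}
For a form $B$ of weight $12$, call the pair of values of $B/E_4^3$ at $\infty$ and $0$ its \emph{type}. The curve $X_0(p)$ has genus at most $(p+1)/12$. It has a smooth proper model over $\Z[1/p]$, on which the cusps are disjoint sections and $j$ has polar divisor $D=(\infty)+p(0)$ \cite{DR}. The divisor $D-(\infty)-(0)$ has degree $p-1$, which exceeds the canonical degree, so its $H^1$ vanishes. Hence $\mathcal O(D)$ has a section $f$ over $\Z[1/p]$ such that $f/j$ is $1$ at $\infty$ and $0$ at $0$.

The coefficients of $f\Delta$ lie in $\Z[1/p]$ and have bounded denominators \cite[Theorem 3.52]{Shi}. So for some $b\geq0$ there is an integral form of type $(p^b,0)$. The form $E_4(\tau)^3-p^{12}E_4(p\tau)^3$ has type $(1-p^{12},0)$. Some integer combination of these two forms has type $(1,0)$. Subtracting it from $E_4^3$ gives an integral form $B$ of type $(0,1)$.

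Now $B$ is the sum of $(E_{12}(\tau)-E_{12}(p\tau))/(1-p^{-12})$ and a cusp form with rational coefficients. Consider the integral cusp forms
\[
\Delta(\tau),\qquad\Delta(p\tau),\qquad\sum_\varphi\varphi[l]\,\varphi\quad(1\le l\le p+1),
\]
where $\varphi$ runs over the normalized newforms of weight $12$ and level $p$. By the valence formula, a cusp form of this weight and level is determined by its first $p+1$ coefficients. So there are at most $p+1$ newforms, and the displayed forms span all cusp forms. By Deligne's bound $|\varphi[n]|\le\sigma_0(n)n^{11/2}$ \cite{Del}, their $n$th coefficients are at most $p^{O(1)}n^6$ in absolute value.

Subtract an integer combination of these forms from $B$, so that its cuspidal part becomes a combination of them with coefficients in $[0,1)$. The result $B_p$ satisfies $|B_p[n]|\le p^{O(1)}n^{11}$. This suffices, since $E_4^3[n]\gg n^{11}$.
\end{proof}

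\begin{proof}[Proof of Theorem \ref{thm:reg}]
We may assume $m=|G|\ge2$. Put $a=\sum_{p\mid m}(v_p+1)\le2\log_2m$, and take $C$ large enough that $d\ge a+9$.

\emph{Construction.} For primes $p\mid m$ and divisors $N>1$ of $m$, set
\[
u_p:=\frac{p^{12v_p}B_p(\tau)E_4(p\tau)^{3v_p}}{\Delta^{v_p+1}},\qquad A_N:=\prod_{p\mid m}\big(j^{v_p+1}-\delta_p(N)u_p\big).
\]
The function $u_p=O(q^{-v_p})$ is divisible by $p^{v_p}$, and $u_p\preceq p^{O(v_p)}j^{v_p+1}$. By \eqref{eq:cusp}, $\lambda_{M,v_p+1}(u_p)=1-\delta_p(M)$. Hence $A_N=q^{-a}+\cdots$ is an integral level $N$ function with
\begin{equation}\label{eq:AN}
A_N\preceq m^{O(1)}j^a,\qquad\lambda_{M,a}(A_N)\in\{0,1\},\qquad\lambda_{1,a}(A_N)=0 .
\end{equation}
Write $J_d=j^af+f_0$ in $\Z[j]$, with $f$ monic of degree $d-a$ and $\deg f_0<a$. Expanding the product $A_N$ gives
\[
A_Nf+f_0=J_d+\sum_Sf_S,
\]
where $S$ runs over the nonempty sets of primes dividing $N$. Each $f_S$ is independent of $N$, is $O(q^{1-d})$, and is divisible by $m_S:=\prod_{p\in S}p^{v_p}$.

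Let $Q_S:=\red{I_{p,d-1}(f_S)}$, formed in level $p=\min S$. Then $Q_S$ is divisible by $m_S$, and $Q_S[n]\equiv f_S[n]\pmod m$ for $n\le2d-2$. Put $R_1:=J_d$. For $N>1$, forming $\red f$ and $\red{f_0}$ in level $N$, put
\[
U_N:=A_N\red f+\red{f_0}-\sum_SQ_S,\qquad R_N:=U_N+I_{N,d-1}(H-U_N).
\]
The last term is defined because $H$ and $U_N$ both begin with $q^{-d}$. So $R_N$ is a level $N$ function, and $R_N=H+O(q^{2d-1})$.

\emph{Integrality.} The coefficients of $H-U_N$ through $q^{2d-2}$ are divisible by $m$. Therefore
\[
R_N\equiv U_N\equiv J_d+\sum_S(f_S-Q_S)\prod_{p\in S}\delta_p(N)\pmod m,
\]
where $S$ may now run over all nonempty sets of primes dividing $m$. The resulting congruence for $R_N$ also holds when $N=1$. Since $m_S$ divides $f_S-Q_S$, Lemma \ref{lem:virtual} shows that each $g\mapsto R_{\ord(g)}[n]$ is a virtual character.

\emph{Nonnegativity.} On $|q|=1/40$, the functions $j$ and $Z_{1,0}$ are bounded by absolute constants. By \eqref{eq:disc}, changing the level changes $|Z_{1,0}|$ by a factor of at most $(1.151/0.849)^3<3.03$. There are fewer than $m$ sets $S$. So \eqref{eq:red}, \eqref{eq:Hbound} and \eqref{eq:AN} give
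\[
\max_{|q|=1/40}|(H-U_N)/Z_{d-1,0}|\le m^{O(1)}3.03^d .
\]
Consequently $I_{N,d-1}(H-U_N)$, $\red{f_0}$ and the $Q_S$ are expressions of degree $d$, each in its own level, of norm at most $d\,m^{O(1)}3.03^d$. Since $\|j^a\|\le(1+240/62)^{3a}=m^{O(1)}$, the remaining term $A_N\red f$ is majorized by an expression of degree $d$ and norm at most $m^{O(1)}$. For $n\ge2d-1\ge16d/9$, Lemma \ref{lem:size}(b) gives
\[
|R_N[n]|\le d\,m^{O(1)}(3.03/26)^d\,c_d(n)\le c_d(n)/m,
\]
provided that $C$ is large enough. Lemma \ref{lem:module} now provides a module.

\emph{Strictness.} By Lemma \ref{lem:size}(c), for each proper divisor $M$ of $N$ we have
\[
\lambda_{M,d}(R_N)=\lambda_{M,a}(A_N)\,\lambda_{M,d-a}(\red f).
\]
This has absolute value at most $56^{a-d}m$, which is less than $1$ for large $C$. So \eqref{eq:strict} holds.

\emph{Regularity.} For every $\gamma\in\SL_2(\Z)$ we have $R_N(\gamma\tau)=O(|q|^{-d})$ on the standard fundamental domain, and there are only finitely many such transforms. By \eqref{eq:AN} we have $\lambda_{1,d}(R_N)=0$. So if the lower left entry $c$ of $\gamma$ is $\pm1$, then $R_N(\gamma\tau)=O(|q|^{-d'})$, where $d'=d-1/N$.

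For small $y$, write $x+iy=\gamma\tau$ with $\tau$ in the fundamental domain. Then $c\ne0$ and $\operatorname{Im}\tau\le1/(c^2y)$. Since $d/4\le d'$, we obtain $R_N(x+iy)=O(e^{2\pi d'/y})$ uniformly in $x$. Taking $y=\sqrt{d'/n}$ gives
\[
R_N[n]=O\big(e^{4\pi\sqrt{d'n}}\big)=o(c_d(n)).
\]
By the orthogonality relations, the module is asymptotically regular.
\end{proof}

\section{Examples and Discussion}

\subsection{Elementary abelian $2$-groups}

Let $G=(\Z/2\Z)^r$, and let $\rho$ be the sum of its $r$ coordinate characters. In level $2$ we have $Z_{d,3d}=t^{2d}$, with $t$ as in Lemma \ref{lem:count}, and
\[
t(iy)=\frac{2^{-12}}{t(i/(2y))}\le2^{-12}e^{\pi/y}.
\]
Lemma \ref{lem:saddle} gives $t^{2d}\preceq12\cdot256^{-3d}J_d$. Hence $J_d+(\rho-r)t^{2d}$ is the graded character of a moonshine module whenever $12r\le256^{3d}$. Conversely, a moonshine module is faithful, so it contains at least $r$ distinct characters. With Lemma \ref{lem:count}, we get
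\[
\frac{\log r}{3\log257}<\depth\big((\Z/2\Z)^r\big)\le\left\lceil\frac{\log(12r)}{3\log256}\right\rceil .
\]
Thus the number $257$ in Lemma \ref{lem:count} cannot be replaced by any number less than $256$. Question 4 of \cite{DGVV} asks which groups have depth $1$. We see that $(\Z/2\Z)^r$ has depth $1$ for $r\le1398101$, and does not for $r\ge257^3$.

\subsection{The group $S_4$}

In \cite{DGVV} the general construction is illustrated by a module of depth $791$ for $S_4$, and a separate argument with Hauptmoduln gives depth $1$. Since $2+\frac12\log24<4$, Theorem \ref{thm:all} gives every depth $d\ge4$. In these modules, for $1\le n\le2d$, the space $V_n$ consists of $\lfloor c_d(n)/24\rfloor$ regular representations and at most $23$ further trivial ones.

\subsection{Discussion}

Theorem \ref{thm:lower} determines the order of magnitude of the largest depth among groups of order at most $x$. We have not determined the best constant.

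\begin{que}
Does $\max_{|G|\le x}\depth(G)/\log x$ tend to a limit? Its limit points lie between $1/(6\log257)$ and $1/2$.
\end{que}

\begin{que}
Does every finite subgroup of $\mathrm{GL}_r(\C)$ have depth $O(r)$? Theorem \ref{thm:sym} proves this for groups of permutation matrices, and shows that no smaller order of growth is possible.
\end{que}

\end{document}
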